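\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\MSE}{\operatorname{MSE}}

\begin{document}

\title{A Short Proof that BMAX Coincides with $Q$-aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In model averaging one combines the members of a dictionary in order to predict
almost as well as the best of them. Dai, Han, Yang and Zhang showed that two
procedures for this task return the same vector: the Bayes estimator under an
exponentiated least squares loss (BMAX), and $Q$-aggregation with
Kullback--Leibler entropy. Their proof analyzes the saddle point of an auxiliary
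function. This paper gives a direct proof. A three-line computation shows that the
$Q$-aggregation objective is a constant, plus a squared distance, plus a
Kullback--Leibler divergence, and the minimizer can be read off from this formula.
The argument needs no auxiliary variable, no min--max problem and no convexity of
either objective. It also yields the original saddle point statement, and it applies
to continuous dictionaries with an arbitrary prior.
\end{abstract}

\section{Introduction}

We study model averaging in regression with a fixed design. An unknown function
$\eta$ is observed at points $x_1,\dots,x_n$ through
\[
y_i=\eta(x_i)+\xi_i ,
\]
with independent $\mathcal N(0,\sigma^2)$ errors $\xi_i$, and a dictionary
$\{f_1,\dots,f_M\}$ of candidate functions is available. Writing
$\MSE(f)=n^{-1}\sum_i(f(x_i)-\eta(x_i))^2$, one looks for an estimator $\hat\eta$
that obeys an \emph{exact oracle inequality}
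\[
\MSE(\hat\eta)\le\min_{j}\MSE(f_j)+\Delta
\]
with a small remainder $\Delta$.

In the worst case the best order for $\Delta$ is $\sigma^2(\log M)/n$
\cite{Tsy03,Rig12}, and it cannot be reached by selecting a single candidate
\cite{RigTsy12}. Exponential weights reach it in expectation \cite{LeuBar06,DalTsy08}
but not in deviation \cite{DRZ12}. The $Q$-aggregation estimator
\cite{Rig12,DRZ12}, whose entropy-penalized criterion goes back to \cite{Aud04},
reaches it in both senses; see \cite{LecRig14,MVZ23,HRW26} for later risk bounds.
Dai, Han, Yang and Zhang \cite{DHYZ} gave this estimator a Bayesian meaning. They
introduced BMAX, the Bayes estimator under an exponentiated least squares loss, and
their main theorem \cite[Theorem~1]{DHYZ} identifies it with $Q$-aggregation under
Kullback--Leibler entropy.

To our knowledge theirs is the only proof in the literature, and it is indirect in
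two ways. (1)~It works with a third variable $h$ and two further functions
$S(\lambda,h)$ and $T(h)$, and returns to the BMAX objective by a change of variables
at the end. (2)~It must locate the saddle point of $S$. This involves both partial
optimizations of $S$, the intersection of two hypersurfaces, weak duality, a separate
calculation that the gap closes on the intersection, and strict convexity and
concavity for uniqueness.

In this paper all of these steps are replaced by one identity between the two original
objectives (Lemma~\ref{lem:id}). The whole proof consists of one gradient
(Section~\ref{sec:bmax}), the three lines that verify the identity
(Appendix~\ref{app:id}), and the paragraph preceding Theorem~\ref{thm:main}. The only
inequality it uses is $\log t\le t-1$. The remaining material consists of consequences
and is not needed for the theorem.

The ingredients are classical. Splitting a duality gap into two nonnegative terms is
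the mechanism behind Fenchel duality \cite[Section~31]{Roc70}. The closest identity we
know is due to Nitanda, Wu and Suzuki \cite[Theorem~3]{NWS22}, who show that a
duality gap of entropy-regularized empirical risk minimization equals a
Kullback--Leibler divergence; it corresponds to the case $\psi=\ff_\lambda$ of
Lemma~\ref{lem:id}. Merhav \cite{Mer11} relates minimizers of exponential moments to
minimizers of expected loss under a tilted distribution, and obtains necessity of
this condition from a minimax equality. The idea of seeking the optimal weights in an
$n$-parameter Gibbs family goes back, as far as we know, to \cite{Aud04}. The fixed
point equation \eqref{eq:fix} below is used in \cite{DHYZ} to analyze algorithms. Our
contribution is to observe that this equation and one exact identity already
give the whole theorem.

\section{Notations}\label{sec:not}

Functions are identified with their values at the design points. Thus
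$\ff_j=(f_j(x_i))_{i\le n}\in\R^n$, and the observation is $Y=\eta+\xi\in\R^n$. The
Euclidean norm is $\|\cdot\|$, the set of probability vectors in $\R^M$ is
$\Lambda^M$, and $\pi\in\Lambda^M$ is a prior. We fix $\nu\in(0,1)$ and $\omega>0$, and
abbreviate $\beta=2\omega^2$. For $\lambda,p\in\Lambda^M$ put
\[
\ff_\lambda=\sum_j\lambda_j\ff_j,\qquad
V(\lambda)=\sum_j\lambda_j\|\ff_j-\ff_\lambda\|^2,\qquad
\cK(\lambda,p)=\sum_{j:\lambda_j>0}\lambda_j\log\frac{\lambda_j}{p_j},
\]
where $\cK(\lambda,p)=+\infty$ if $\lambda_j>0=p_j$ for some $j$.

Two elementary facts will be used. The first is the bias--variance decomposition
\begin{equation}\label{eq:bv}
\sum_j\lambda_j\|\ff_j-u\|^2=\|\ff_\lambda-u\|^2+V(\lambda),\qquad u\in\R^n,
\end{equation}
which holds because $\sum_j\lambda_j(\ff_j-\ff_\lambda)=0$. The second is Gibbs'
inequality: $\cK(\lambda,p)\ge0$, with equality only if $\lambda=p$. It follows by
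applying $\log t\le t-1$, which is strict for $t\ne1$, to the ratios $p_j/\lambda_j$.

\section{The BMAX Estimator and Its Tilted Posterior}\label{sec:bmax}

In the working model of \cite{DHYZ}, the mean of $Y$ equals $\ff_j$ with prior
probability $\pi_j$, and the noise is Gaussian with variance $\omega^2$. Estimating
$\ff_j$ by $\psi$ costs $\exp\{(1-\nu)\|\psi-\ff_j\|^2/\beta\}$. Up to a factor free
of $\psi$, the posterior expected loss is
\begin{equation}\label{eq:J}
J(\psi)=\sum_j\pi_j e_j(\psi),\qquad
e_j(\psi)=\exp\left(\frac{(1-\nu)\|\ff_j-\psi\|^2-\|\ff_j-Y\|^2}{\beta}\right).
\end{equation}
The BMAX estimator $\psi_X=\psi_X(\omega^2,\nu)$ is defined by minimizing $J$ over
$\R^n$. A minimizer exists, since $J$ is continuous and tends to infinity with
$\|\psi\|$.

Normalizing the terms of $J(\psi)$ gives the \emph{tilted posterior}
$p(\psi)\in\Lambda^M$,
\[
p_j(\psi)=\pi_je_j(\psi)/J(\psi).
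\]
Differentiating \eqref{eq:J} gives
$\nabla J(\psi)=\frac{2(1-\nu)}{\beta}J(\psi)\,(\psi-\ff_{p(\psi)})$. Hence every
minimizer $\hat\psi$ of $J$ is the mean of its own tilted posterior:
\begin{equation}\label{eq:fix}
\hat\psi=\ff_{p(\hat\psi)} .
\end{equation}

\section{A Duality Identity and $Q$-aggregation}\label{sec:dual}

With Kullback--Leibler entropy (the choice $\rho(t)=t$ in \cite{DRZ12,DHYZ}), the
$Q$-aggregation estimator is $\ff_{\lambda^Q}$, where $\lambda^Q$ minimizes
\[
Q(\lambda)=\|\ff_\lambda-Y\|^2+\nu V(\lambda)+\beta\cK(\lambda,\pi)
\]
over $\Lambda^M$. The next lemma links $Q$ to $J$. It is obtained by writing out
$\cK(\lambda,p(\psi))$ and applying \eqref{eq:bv}.

\begin{lemma}\label{lem:id}
For all $\lambda\in\Lambda^M$ and $\psi\in\R^n$,
\begin{equation}\label{eq:id}
Q(\lambda)+\beta\log J(\psi)=(1-\nu)\|\ff_\lambda-\psi\|^2+\beta\cK(\lambda,p(\psi)).
\end{equation}
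\end{lemma}

Let $\hat\psi$ be any minimizer of $J$, and set $\hat\lambda=p(\hat\psi)$. Then
$\ff_{\hat\lambda}=\hat\psi$ by \eqref{eq:fix}, so Lemma~\ref{lem:id} at
$\psi=\hat\psi$ reads
\begin{equation}\label{eq:square}
Q(\lambda)=-\beta\log J(\hat\psi)+(1-\nu)\|\ff_\lambda-\ff_{\hat\lambda}\|^2
+\beta\cK(\lambda,\hat\lambda).
\end{equation}
The first term does not depend on $\lambda$. The sum of the other two is zero at
$\lambda=\hat\lambda$ and positive elsewhere. So $\hat\lambda$ is the unique minimizer
$\lambda^Q$ of $Q$, and $\hat\psi=\ff_{\lambda^Q}$. Since $\hat\psi$ was an arbitrary
minimizer, $J$ has no other. We have proved the main theorem of \cite{DHYZ}.

\begin{theorem}\label{thm:main}
For every dictionary, prior $\pi\in\Lambda^M$, observation $Y\in\R^n$, $\nu\in(0,1)$
and $\omega>0$, each of $J$ and $Q$ has exactly one minimizer, and
\[
\psi_X(\omega^2,\nu)=\ff_{\lambda^Q}.
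\]
Moreover, $\lambda^Q=p(\psi_X)$ and $Q(\lambda^Q)=-\beta\log J(\psi_X)$.
\end{theorem}

The saddle point statement from which \cite{DHYZ} derives the theorem (Lemma~2 there)
now follows from it. That statement concerns the functions
\begin{align*}
S(\lambda,h)&=-\tfrac{\nu}{1-\nu}\|h-Y\|^2+\nu\sum_j\lambda_j\|\ff_j-h\|^2
+\beta\cK(\lambda,\pi),\\
T(h)&=-\tfrac{\nu}{1-\nu}\|h-Y\|^2-\beta\log\sum_j\pi_je^{-\nu\|\ff_j-h\|^2/\beta},
\end{align*}
and the subsets of $\Lambda^M\times\R^n$ given by
\[
A=\bigl\{(\lambda,h):\nu h=Y-(1-\nu)\ff_\lambda\bigr\},\qquad
B=\bigl\{(\lambda,h):\lambda_j\propto\pi_je^{-\nu\|\ff_j-h\|^2/\beta}\bigr\}.
\]

\begin{corollary}\label{cor:saddle}
We have $Q(\lambda)=\max_hS(\lambda,h)$ and $T(h)=\min_\lambda S(\lambda,h)$. The
function $T$ has a unique maximizer $\hat h$, with $T(\hat h)=Q(\lambda^Q)$, and
$A\cap B=\{(\lambda^Q,\hat h)\}$.
\end{corollary}

The statistical purpose of Theorem~\ref{thm:main} is to pass the oracle inequalities
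of \cite[Theorem~3.1]{DRZ12} on to BMAX. We state them next. To keep the paper
self-contained, the appendix proves them by the usual exponential moment argument for
$Q$-aggregation \cite{DRZ12}, with \eqref{eq:square} supplying the curvature. Define
\[
R(\lambda)=\|\ff_\lambda-\eta\|^2+\nu V(\lambda)+\beta\cK(\lambda,\pi).
\]

\begin{corollary}\label{cor:oracle}
Suppose that $\xi\sim\mathcal N(0,\sigma^2I_n)$ and
$\omega^2\ge\sigma^2/\min(\nu,1-\nu)$. Fix $\lambda\in\Lambda^M$ and
$\delta\in(0,1)$. With probability at least $1-\delta$,
\[
\|\psi_X-\eta\|^2\le R(\lambda)+\beta\log(1/\delta).
\]
Moreover, $\E\|\psi_X-\eta\|^2\le R(\lambda)$.
\end{corollary}

By \eqref{eq:bv}, the first two terms of $R(\lambda)$ add up to
$(1-\nu)\|\ff_\lambda-\eta\|^2+\nu\sum_j\lambda_j\|\ff_j-\eta\|^2$, so this is
Corollary~1 of \cite{DHYZ}. At the $j$th vertex of the simplex,
$R=\|\ff_j-\eta\|^2+\beta\log(1/\pi_j)$, which gives their Corollary~2.

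Since we never differentiate in $\lambda$ or use compactness of the simplex, the same
proof handles infinite and continuous dictionaries. Let $\pi$ be a probability measure
on a measurable space $\Omega$, and let $w\mapsto\ff_w\in\R^n$ be measurable. Replace
sums by integrals, $\cK$ by the relative entropy of measures, and $\Lambda^M$ by the
set $\Lambda$ of probability measures $\lambda$ on $\Omega$ with
$\int\|\ff_w\|^2\,d\lambda<\infty$.

\begin{proposition}\label{prop:cont}
Lemma~\ref{lem:id}, Theorem~\ref{thm:main} and
Corollaries~\ref{cor:saddle} and~\ref{cor:oracle} hold in this setting. No moment
condition on $\pi$ is required.
\end{proposition}

This includes the continuous oracle inequality stated without proof as Corollary~3
of \cite{DHYZ}, whose right-hand side is infinite for distributions outside $\Lambda$.

\section{Conclusion}

The equivalence of BMAX and $Q$-aggregation amounts to completing a square. Around the
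tilted posterior of the BMAX estimator, the objective $Q$ is a constant plus a squared
distance plus a relative entropy. This one formula gives the equality of the two
estimators, their uniqueness, and the curvature needed for the oracle inequalities,
for finite and continuous dictionaries alike.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:id}}\label{app:id}

If $\lambda_j>0=\pi_j$ for some $j$, both sides of \eqref{eq:id} are $+\infty$.
Otherwise, insert $p_j(\psi)=\pi_je_j(\psi)/J(\psi)$, and then apply \eqref{eq:bv}
with $u=Y$ and with $u=\psi$:
\begin{align}
&\beta\cK(\lambda,p(\psi))-\beta\log J(\psi)\notag\\
&\qquad=\beta\cK(\lambda,\pi)+\sum_j\lambda_j\|\ff_j-Y\|^2
-(1-\nu)\sum_j\lambda_j\|\ff_j-\psi\|^2\label{eq:line}\\
&\qquad=\beta\cK(\lambda,\pi)+\|\ff_\lambda-Y\|^2+V(\lambda)
-(1-\nu)\bigl(\|\ff_\lambda-\psi\|^2+V(\lambda)\bigr)\notag\\
&\qquad=Q(\lambda)-(1-\nu)\|\ff_\lambda-\psi\|^2.\notag
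\end{align}
\qed

\subsection{Proof of Corollary~\ref{cor:saddle}}

Let $h$ and $\psi$ correspond under the bijection $\nu h=Y-(1-\nu)\psi$. Expanding the
squares shows that, for every $\ff\in\R^n$,
\begin{equation}\label{eq:h}
(1-\nu)\|\ff-\psi\|^2-\|\ff-Y\|^2=\tfrac{\nu}{1-\nu}\|h-Y\|^2-\nu\|\ff-h\|^2 .
\end{equation}
Therefore $T(h)=-\beta\log J(\psi)$, the set $B$ is $\{\lambda=p(\psi)\}$, and
$S(\lambda,h)$ is the expression in line \eqref{eq:line}. Also
$A=\{\psi=\ff_\lambda\}$. The computation in Appendix~\ref{app:id} thus says
\[
T(h)+\beta\cK(\lambda,p(\psi))=S(\lambda,h)=Q(\lambda)-(1-\nu)\|\ff_\lambda-\psi\|^2 .
\]
This gives both partial optima of $S$, and shows that $A\cap B$ is the set on which
$Q(\lambda)=T(h)$. Let $\hat h$ correspond to $\psi_X$. By Theorem~\ref{thm:main},
$Q(\lambda)\ge Q(\lambda^Q)=T(\hat h)\ge T(h)$, where the first inequality is strict
unless $\lambda=\lambda^Q$ and the second is strict unless $h=\hat h$. \qed

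\subsection{Proof of Corollary~\ref{cor:oracle}}

We may assume $R(\lambda)<\infty$. Put $m=\min(\nu,1-\nu)$ and
\[
D=\|\psi_X-\eta\|^2-R(\lambda),\qquad
z_j=2\langle\xi,\ff_j-\ff_\lambda\rangle-m\|\ff_j-\ff_\lambda\|^2 .
\]
By \eqref{eq:square}, $Q(\lambda^Q)+(1-\nu)\|\psi_X-\ff_\lambda\|^2\le Q(\lambda)$.
Substitute $Q(\mu)=R(\mu)-2\langle\xi,\ff_\mu-\eta\rangle+\|\xi\|^2$ for
$\mu=\lambda^Q$ and $\mu=\lambda$. Using $\ff_{\lambda^Q}=\psi_X$ and then
\eqref{eq:bv}, we get
\begin{align*}
D&\le2\langle\xi,\psi_X-\ff_\lambda\rangle-\nu V(\lambda^Q)
-(1-\nu)\|\psi_X-\ff_\lambda\|^2-\beta\cK(\lambda^Q,\pi)\\
&\le\sum_j\lambda^Q_jz_j-\beta\cK(\lambda^Q,\pi).
\end{align*}
Jensen's inequality under $\lambda^Q$ gives
$e^{D/\beta}\le\sum_j\pi_je^{z_j/\beta}$. Since $\beta\ge2\sigma^2/m$,
\[
\E e^{z_j/\beta}
=\exp\left\{\Bigl(\frac{2\sigma^2}{\beta}-m\Bigr)
\frac{\|\ff_j-\ff_\lambda\|^2}{\beta}\right\}\le1 .
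\]
Hence $\E e^{D/\beta}\le1$. Markov's inequality gives the deviation bound, and
$t\le e^t-1$ gives $\E D\le0$. \qed

\subsection{Proof of Proposition~\ref{prop:cont}}

The decomposition \eqref{eq:bv} and Gibbs' inequality hold on $\Lambda$, so only
integrability and measurability need to be checked.

By \eqref{eq:h}, $e_w(\psi)=C\exp(-\nu\|\ff_w-h\|^2/\beta)$, where $C$ and $h$ are
continuous functions of $(\psi,Y)$ that do not depend on $w$. Since $\nu>0$, the
quantity $(1+\|\ff_w\|^2)e_w(\psi)$ is bounded uniformly in $w$ and locally uniformly
in $(\psi,Y)$. Consequently $J$ is finite, positive and jointly continuous in
$(\psi,Y)$, it can be differentiated under the integral sign, and $p(\psi)\in\Lambda$.
Choose $r$ with $\pi\{w:\|\ff_w\|\le r\}>0$. The contribution of this set to $J(\psi)$
tends to infinity with $\|\psi\|$. So $J$ has a minimizer, and \eqref{eq:fix} holds.

The density $dp(\psi)/d\pi=e_w(\psi)/J(\psi)$ is positive, and its logarithm is
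bounded in absolute value by a multiple of $1+\|\ff_w\|^2$. This logarithm is
therefore integrable under every $\lambda\in\Lambda$. Hence $\cK(\lambda,p(\psi))$ and
$\cK(\lambda,\pi)$ are finite or infinite together, and in the finite case
\eqref{eq:line} holds. The proofs of Lemma~\ref{lem:id}, Theorem~\ref{thm:main} and
Corollary~\ref{cor:saddle} now apply unchanged.

Finally, $\psi_X$ is a measurable function of $Y$. Indeed, it lies in a closed ball
$F$ exactly when $\inf_FJ=\inf_{\R^n}J$, and both infima may be taken over countable
dense sets. The proof of Corollary~\ref{cor:oracle} then applies, with Tonelli's
theorem used to exchange $\E$ and $\int d\pi$. \qed

\end{document}
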